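# Sharp time-uniform accuracy of the ensemble Kalman filter for nonlinear dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Law, Tembine and Tempone proved that, after a fixed number of observations spaced $h$ apart, the ensemble Kalman filter (EnKF) with $N$ members is within $O(N^{-1/2}+h)$ of the true filter. Later comparisons with the true filter for nonlinear dynamics are also limited to finite horizons. We prove bounds that are uniform in time, for the standard EnKF without inflation.

For a fully observed diffusion, with no stability or near-linearity assumption on the drift, the error at step $j$ is $O((j^{-1/2}+h^{1/4})N^{-1/2}+h)$. The bias is bounded by the product of the curvature of the drift, the observation variance and $h$. For a partially observed system within $\epsilon$ of a detectable linear one, the error is $O(N^{-1/2}+\epsilon)$. We prove matching lower bounds.

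## 1. Setting and results

### 1.1 The filters

The signal $X_j\in\mathbb R^d$ and the observations are
$$X_0\sim \mathcal N(m_0,P_0),\qquad X_j=\Psi(X_{j-1},\omega_j),\qquad y_j=HX_j+\Gamma^{1/2}\eta_j .$$
Here $P_0,\Gamma>0$, the $\omega_j$ are identically distributed, the $\eta_j$ are standard normal, and all inputs are independent. Let $\mathcal Y_j=\sigma(y_1,\dots,y_j)$. The true filter is $\rho_j=\mathrm{Law}(X_j\mid\mathcal Y_j)$.

Put $S=H^\top\Gamma^{-1}H$, $\mathcal A(C)=(C^{-1}+S)^{-1}$ and $K(C)=CH^\top(HCH^\top+\Gamma)^{-1}$. For $C>0$ and $K=K(C)$,
$$K=\mathcal A(C)H^\top\Gamma^{-1},\quad I-KH=\mathcal A(C)C^{-1},\quad \mathcal A(C)=(I-KH)C(I-KH)^\top+K\Gamma K^\top. \tag{1}$$

Write $\mathrm{Cov}(a)$ for the empirical covariance of $a^1,\dots,a^N$, normalized by $1/N$. The EnKF uses independent copies $v_0^i,\omega_j^i,\eta_j^i$ of $X_0,\omega_j,\eta_j$:
$$\hat v_j^i=\Psi(v_{j-1}^i,\omega_j^i),\qquad C_j=\mathrm{Cov}(\hat v_j),\qquad v_j^i=\hat v_j^i+K(C_j)\big(y_j+\Gamma^{1/2}\eta_j^i-H\hat v_j^i\big).$$
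Its output is $\hat\pi_j^N=\frac1N\sum_i\delta_{v_j^i}$. The mean-field EnKF $\pi_j$ is the law, given the data, of one particle for which $C_j$ is replaced by the conditional covariance of $\hat v_j$.

For random probability measures define
$$d_q(\mu,\mu')=\sup_{\mathrm{Lip}(f)\le1}\|\mu(f)-\mu'(f)\|_q ,$$
where $\|\cdot\|_q$ is the $L^q$ norm over both the data and the ensemble. The metric $d_{BL}$ of [1] is $d_2$ restricted to functions with $\|f\|_\infty+\mathrm{Lip}(f)\le 1$, so $d_{BL}\le d_2$. We write $d_W$ for the Wasserstein-1 distance and $|\cdot|$ for Euclidean and operator norms.

We treat two models.

**Model A (the diffusion model of [1], fully observed).** The noise $\omega$ is a Brownian path on $[0,h]$ with covariance $\Sigma>0$, and $\Psi(x,\omega)=u_h$, where
$$u_t=x+\int_0^tF(u_s)\,ds+\omega(t).$$
The drift is $C^2$, with $|DF|\le L$ and $|D^2F|\le\lambda$. The matrix $H$ is injective, and $\Gamma=\gamma\Gamma_0$ with $\gamma>0$.

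**Model B (the near-linear model of [3], partially observed).** Here $\Psi(x,\omega)=Ax+a_0+\phi(x)+\omega$, with $\omega\sim\mathcal N(0,Q)$ and $Q>0$. The function $\phi$ is Lipschitz and $|\phi|\le\epsilon$. The pair $(A,H)$ is detectable, and $A$ may be unstable.

### 1.2 Previous results

For diffusions and **fixed $j$**, the main theorem of Law, Tembine and Tempone [1] gives
$$d_{BL}(\hat\pi_j^N,\rho_j)=O(N^{-1/2}+h).$$
It also gives $O(N^{-\kappa/d}+h)$ for an order-$\kappa$ grid approximation of $\pi_j$. The proof uses an initial law that is Gaussian up to $O(h)$, and its constants grow exponentially in $j$. The authors leave open both the extension to long times and the dependence on observation accuracy and near-linearity.

Carrillo, Hoffmann, Stuart and Vaes [2] bound the mean-field error in a near-Gaussian setting, and list long times and small noise as further problems. The strongest finite-ensemble comparison I know is that of Calvello, Monmarché, Stuart and Vaes [3]. It gives $C(j)(N^{-1/2}+\epsilon)$ for the dynamics of Model B. The propagation-of-chaos bounds of [4] are also finite-time.

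The time-uniform comparisons of an EnKF with the true filter that I know all assume linear dynamics [5–8]; see the survey of related work in [8]. For nonlinear dynamics, the long-time results [9, 10] bound the distance to the signal rather than to $\rho_j$.

For Gaussian approximations without an ensemble, Picard [11] proved efficiency of the extended Kalman filter in continuous time with small noise. Del Moral and Gerber [12] give a time-uniform bound for a linearized Kalman filter in a fully observed near-linear model, with a logarithmic loss and a condition on the data.

### 1.3 New results

Let $\nu_j=\mathcal N(m_j,P_j)$ be the extended Kalman filter in Model A, and the Kalman filter for $\phi=0$ in Model B. Both are defined in Section 2.

**Theorem 1.** Consider Model A and let $q\ge2$. There are constants $c',\delta_0,N_0>0$, depending only on $q,\Sigma,H,\Gamma_0,P_0$, with the following property. If
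$$h\le1,\qquad \gamma h\le1,\qquad L\big(h+\sqrt{\gamma h}\big)\le\delta_0,\qquad N\ge N_0,$$
then for **every** $j\ge1$,
$$d_q(\hat\pi_j^N,\rho_j)\le c'\left[\frac1{\sqrt N}\Big(\frac{\gamma}{\gamma+j}+\min\{\gamma,\sqrt{\gamma h}\}\Big)^{1/2}+\lambda\gamma h\right],$$
$$\|d_W(\pi_j,\rho_j)\|_q+\|d_W(\nu_j,\rho_j)\|_q\le c'\lambda\gamma h .$$

For any given $F$ and $\gamma$, the conditions on $h$ hold once $h$ is small. In particular the double-well example of [1] is covered. The threshold $N_0$ does not depend on $h$.

**Theorem 2.** Consider Model B and let $q\ge2$. There are constants $c',\delta_0,N_0>0$, depending only on $q,A,Q,H,\Gamma,P_0$, such that for $\epsilon\le\delta_0$ and $N\ge N_0$,
$$\sup_j d_q(\hat\pi_j^N,\rho_j)\le c'(N^{-1/2}+\epsilon),\qquad \sup_j\big(\|d_W(\pi_j,\rho_j)\|_q+\|d_W(\nu_j,\rho_j)\|_q\big)\le c'\epsilon .$$

**Theorem 3 (sharpness).**

(a) If $F=0$ or $\phi=0$, then $d_2(\hat\pi^N_j,\rho_j)$ is at least a constant times the sampling term in Theorem 1 or 2, for all $j\ge1$.

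(b) In Model A take $d=1$, $H=\Sigma=\Gamma=P_0=1$ and $F=\frac14\cos$. There is $c>0$ such that $d_{BL}(\pi_j,\rho_j)\ge ch$ for all small $h$ and all $j\ge1/h$.

(c) There is a family of instances of Model B with $d_{BL}(\pi_j,\rho_j)\ge c\epsilon$ for all $\epsilon\le1$ and $j\ge2$. If injectivity of $H$ is dropped from Model A, one can have $d_{BL}(\pi_j,\rho_j)\ge c$ for all $h\le1$ and $j>\lceil1/h\rceil$.

Thus the bias order $h$ of [1] persists for all time under full observation, and it is exact. Under partial observation it can fail completely.

**Scope.** The constants depend on the dimension. The errors are averaged over data generated by the model, as in the metric of [1], whereas [2, 3] fix a bounded data sequence. I do not prove a time-uniform bound on the grid error of [1]. Instead, Theorem 1 shows that the deterministic filter $\nu_j$, which stores only a mean and a covariance, attains the bound $O(h)$ with no $N^{-\kappa/d}$ term.

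## 2. Scales and normalized coordinates

We prove Theorems 1 and 2 together. The symbols $\lesssim$ and $\asymp$, and the positive constants $c$ (small) and $c'$ (large), depend only on the parameters listed in the theorems. Matrix inequalities are in the positive semidefinite order.

Each estimate holds for every fixed $q\ge2$ once $N$ is large and the parameter $\delta$ below is small. We use Hölder's inequality freely. For a given final exponent, only finitely many exponents are needed.

### 2.1 Scales

In Model A put
$$\delta=L(h+\sqrt{\gamma h}),\qquad p_0=1,\qquad \hat p_j=p_{j-1}+h,\qquad p_j^{-1}=\hat p_j^{-1}+\gamma^{-1}.$$
The fixed point satisfies $p_\infty(p_\infty+h)=\gamma h$. Hence $p_\infty\le\sqrt{\gamma h}\le1$, $p_j\downarrow p_\infty$, and $p_\infty\asymp\min\{\gamma,\sqrt{\gamma h}\}$. Subadditivity of $x\mapsto\gamma x/(\gamma+x)$ gives $p_j\le p_\infty+\gamma/(\gamma+j)$ by induction, and clearly $p_j\ge\gamma/(\gamma+j)$. Therefore
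$$p_j\asymp\frac\gamma{\gamma+j}+\min\{\gamma,\sqrt{\gamma h}\}. \tag{2}$$

In Model B we use the convention $h=\gamma=p_j=\hat p_j=1$ and $\lambda=\delta=\epsilon$. In both models set
$$k_j=\frac{p_j}\gamma,\qquad \sigma_j=\sqrt{p_j/\hat p_j},\qquad \mu_j=\lambda h\sqrt{\hat p_j},\qquad b_j=\frac{\lambda\gamma h}{\sqrt{p_j}} .$$
The number $k_j$ will be the contraction per step, and $b_j$ the bias in units of the posterior spread. The sequence $b_j$ is nondecreasing. For $j\ge1$,
$$\frac h{\hat p_j}\le k_j\le1,\qquad k_{j+1}\le k_j\le2k_{j+1},\qquad \sigma_j\mu_j=k_jb_j,\qquad Lh\le\delta k_j\ \text{ (Model A)}. \tag{3}$$
In Model A these follow from $p_j\le\gamma$ and $k_j\ge p_\infty/\gamma=h/(p_\infty+h)$.

We use the 2-smoothness of $L^q$ [13]. For random vectors in a Euclidean space with $\mathbb E[M\mid Z]=0$,
$$\|Z+M\|_q^2\le\|Z\|_q^2+(q-1)\|M\|_q^2. \tag{4}$$

**Lemma 4.** Let $Z_j=\mathcal L_jZ_{j-1}+M_j+E_j$. Assume that $\mathcal L_j$ is a random linear map of norm at most $1-ck_j$, with $c\le\frac12$, and that $\mathbb E[M_j\mid\mathcal L_jZ_{j-1}]=0$. Let $e_j>0$ be nondecreasing, and suppose
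$$\|M_j\|_q\lesssim\sqrt{k_j}\,e_j,\qquad \|E_j\|_q\le c'k_je_j+\tfrac c2k_j\|Z_{j-1}\|_q .$$
If $\|Z_j\|_q\lesssim e_j$ at the initial index, then $\|Z_j\|_q\lesssim e_j$ for all $j$.

*Proof.* Suppose $\|Z_{j-1}\|_q\le c_1e_j$ with $c_1\ge1$. By (4), $\|Z_j\|_q\le(1-ck_j/2)c_1e_j+c''k_je_j$, with $c''$ independent of $c_1$. Choose $c_1\ge2c''/c$. ∎

### 2.2 The Gaussian filter

In Model B let $\hat m_j=Am_{j-1}+a_0$, $A_j=A$ and $Q_j=Q$.

In Model A let $\bar u_t$ solve $\dot{\bar u}=F(\bar u)$ with $\bar u_0=m_{j-1}$, and let $\Phi(t,s)$ be the propagator of $DF(\bar u_t)$. Put
$$\hat m_j=\bar u_h,\qquad A_j=\Phi(h,0),\qquad Q_j=\int_0^h\Phi(h,s)\Sigma\,\Phi(h,s)^\top ds .$$

In both models,
$$\hat P_j=A_jP_{j-1}A_j^\top+Q_j,\qquad P_j=\mathcal A(\hat P_j),\qquad m_j=\hat m_j+K(\hat P_j)(y_j-H\hat m_j).$$
For every data sequence,
$$\hat P_j\asymp\hat p_jI,\qquad P_j\asymp p_jI. \tag{5}$$
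In Model B this follows from $\hat P_j\ge Q$ and the boundedness of the Riccati recursion under detectability [14, Ch. 4].

In Model A choose $c_0$ so that the spectra of $P_0$, $\Sigma$ and $\gamma S$ lie in $[2/c_0,c_0/2]$. If the spectrum of $P_{j-1}/p_{j-1}$ lies in $[1/c_0,c_0]$, then that of $\hat P_j/\hat p_j$ lies in $[e^{-2Lh}/c_0,e^{2Lh}c_0]$. By (3), $|e^{\pm2Lh}-1|/\hat p_j\le4\delta/\gamma$. Hence
$$c_0^{-1}\Big(\frac1{\hat p_j}+\frac{2-4\delta}\gamma\Big)I\le P_j^{-1}\le c_0\Big(\frac1{\hat p_j}+\frac{1/2+4\delta}\gamma\Big)I .$$
This closes the induction when $\delta\le1/8$.

Define the $\mathcal Y_{j-1}$-measurable matrices
$$U_j=\hat P_j^{-1/2}A_jP_{j-1}^{1/2},\quad R_j=\hat P_j^{-1/2}Q_j^{1/2},\quad V_j=P_j^{1/2}\hat P_j^{-1/2},\quad G_j=P_j^{1/2}H^\top\Gamma^{-1/2}.$$
They satisfy $U_jU_j^\top+R_jR_j^\top=V_jV_j^\top+G_jG_j^\top=I$. By (5), $R_jR_j^\top\asymp(h/\hat p_j)I$ in both models, and $G_jG_j^\top\asymp k_jI$ in Model A. Consequently
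$$|V_j|\,|U_j|\le1-ck_j,\qquad |R_j|^2+|G_j|^2\lesssim k_j,\qquad |V_j|\lesssim\sigma_j. \tag{6}$$

For any $C>0$ define
$$W=\hat P_j^{-1/2}C\hat P_j^{-1/2},\qquad Y=P_j^{-1/2}\mathcal A(C)P_j^{-1/2},$$
$$\tilde T=\hat P_{j+1}^{-1/2}\big(A_{j+1}\mathcal A(C)A_{j+1}^\top+Q_{j+1}\big)\hat P_{j+1}^{-1/2}.$$
Then
$$Y^{-1}-I=V_j(W^{-1}-I)V_j^\top,\qquad \tilde T-I=U_{j+1}(Y-I)U_{j+1}^\top. \tag{7}$$

### 2.3 The nonlinear remainder

Let $g=Q_j^{-1/2}\int_0^h\Phi(h,s)\,d\omega(s)$ in Model A, and $g=Q^{-1/2}\omega$ in Model B. Given the past, $g$ is standard normal. Define $r_j$ by
$$\hat P_j^{-1/2}\big(\Psi(m_{j-1}+P_{j-1}^{1/2}x,\omega)-\hat m_j\big)=U_jx+R_jg+r_j(x,\omega).$$
In Model B, $r_j$ does not depend on $\omega$, and $|r_j|\lesssim\epsilon$. In Model A, variation of constants gives
$$r_j=\hat P_j^{-1/2}\int_0^h\Phi(h,t)\big[F(u_t)-F(\bar u_t)-DF(\bar u_t)(u_t-\bar u_t)\big]dt. \tag{8}$$

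By Gaussian regression, $\omega(t)=\Pi_tg+\omega^\perp(t)$, where $|\Pi_t|\lesssim\sqrt h$ and $\omega^\perp$ is conditionally independent of $g$. Let $D$ denote differentiation in $(x,g)$ at fixed $\omega^\perp$. Put $\omega^*=h^{-1/2}\sup_t|\omega(t)|$ and $\varsigma=1+|x|+\omega^*$. Gronwall's lemma gives
$$|u_t-\bar u_t|\lesssim\sqrt{\hat p_j}\,\varsigma,\qquad |Du_t|\lesssim\sqrt{\hat p_j},\qquad |D^2u_t|\lesssim\lambda h\hat p_j .$$
Inserting these in (8) and using $Lh\le\delta k_j$, we get
$$|r_j|\lesssim\min\{\delta k_j\varsigma,\ \mu_j\varsigma^2\},\qquad |Dr_j|\lesssim\min\{\delta k_j,\ \mu_j\varsigma\},\qquad |D^2r_j|\lesssim\mu_j. \tag{9}$$
The first bound also holds in Model B, with $\varsigma=1$.

## 3. The true filter stays close to the Gaussian filter

Let $x_j=P_j^{-1/2}(X_j-m_j)$ and $\hat x_j=\hat P_j^{-1/2}(X_j-\hat m_j)$. By (1),
$$\hat x_j=U_jx_{j-1}+R_jg_j+r_j(x_{j-1},\omega_j),\qquad x_j=V_j\hat x_j-G_j\eta_j. \tag{10}$$
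Lemma 4 with $e_j=1$, together with (6) and (9), gives
$$\|x_j\|_q+\|\hat x_j\|_q\lesssim1. \tag{11}$$

**Proposition 5.** For all $j$, $\|d_W(\rho_j,\nu_j)\|_q\lesssim\sqrt{p_j}\,b_j=\lambda\gamma h$.

The proof is a recursive form of Stein's method. The use of integration by parts to compare a filter with a Gaussian approximation goes back to Picard [11].

*Proof.* Call a random vector $s$ a *residual* for $x$ given $\mathcal Y$ if
$$\mathbb E[\nabla f(x)\mid\mathcal Y]=\mathbb E[(x+s)f(x)\mid\mathcal Y]\qquad\text{for all }f\in C_b^1 .$$
Let $\varphi$ be smooth with bounded first and second derivatives, and let $\zeta$ be standard normal. The vector field
$$f_\varphi(x)=\int_0^\infty e^{-t}\,\mathbb E\nabla\varphi\big(e^{-t}x+\sqrt{1-e^{-2t}}\,\zeta\big)dt$$
solves Stein's equation $x\cdot f_\varphi-\operatorname{div}f_\varphi=\varphi-\mathbb E\varphi(\zeta)$. Working under a regular conditional law, we obtain
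$$\mathbb E[\varphi(x)\mid\mathcal Y]-\mathbb E\varphi(\zeta)=-\mathbb E[s\cdot f_\varphi(x)\mid\mathcal Y]. \tag{12}$$
Since $|f_\varphi|\le\mathrm{Lip}(\varphi)$, the conditional law of $x$ is within $\mathbb E[|s|\mid\mathcal Y]$ of $\mathcal N(0,I)$ in $d_W$.

It therefore suffices to construct residuals $s_j$ for $x_j$ given $\mathcal Y_j$ with $\|s_j\|_q\lesssim b_j$. Start with $s_0=0$. In the induction step we condition on $\mathcal Y_{j-1}$, drop the index $j$, and write $(x,s)=(x_{j-1},s_{j-1})$.

*Forecast.* Put $\xi=Ux+Rg$ and $\partial=U\nabla_x+R\nabla_g$, so that $\partial_l\xi_n=\mathbf 1_{l=n}$. The induction hypothesis and Gaussian integration by parts give
$$\mathbb E[\partial\varphi]=\mathbb E[(\xi+Us)\varphi] \tag{13}$$
for every $\varphi$ that is $C_b^1$ in $(x,g)$. In Model A, $\varphi$ may also depend on $\omega^\perp$.

In Model A let $J$ be the inverse of the matrix $I+(\partial_lr_n)_{l,n}$. It exists by (9), and $\nabla f(\hat x)=J\,\partial[f(\hat x)]$. Apply (13) to the functions $J_{ln}f(\hat x)$. This shows that
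$$\hat s=JUs+(J-I)\xi-r-\operatorname{div}J,\qquad (\operatorname{div}J)_l=\sum_n\partial_nJ_{ln}, \tag{14}$$
is a residual for $\hat x$. By (9) and (11), $|J|\le1+c'\delta k_j$, and the last three terms of (14) have $L^q$ norm $\lesssim\mu_j$.

In Model B put $\vartheta=R^{-1}r(x)$ and $\mathcal Z=\exp(-\vartheta\cdot g-|\vartheta|^2/2)$. The Gaussian shift formula and (13) give
$$\mathbb E[\mathcal Z\nabla f(\hat x)]=\mathbb E\nabla f(\xi)=\mathbb E[\mathcal Z(\hat x+Us)f(\hat x)].$$
Integrate the remaining part $\mathbb E[(1-\mathcal Z)\nabla f(\hat x)]$ by parts in $g$. This gives the residual
$$\hat s=\mathcal ZUs+(\mathcal Z-1)\hat x+R^{-\top}\big((1-\mathcal Z)g-\mathcal Z\vartheta\big).$$
Since $|\vartheta|\lesssim\epsilon$, the $L^q$ norm of $\mathcal Z-1$ given $(x,s)$ is $\lesssim\epsilon$. The last two terms therefore have $L^q$ norm $\lesssim\epsilon=\mu_j$.

*Update.* The new information is $\iota=\Gamma^{-1/2}H\hat P^{1/2}\hat x+\eta$. The operator $\partial'=V\nabla_{\hat x}-G\nabla_\eta$ annihilates $\iota$, because $V\hat P^{1/2}H^\top\Gamma^{-1/2}=G$. Also $\partial'[f(x_j)]=\nabla f(x_j)$. Integration by parts gives, for $\chi\in C_b^1$,
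$$\mathbb E[\chi(\iota)\nabla f(x_j)]=\mathbb E[\chi(\iota)(x_j+V\hat s)f(x_j)].$$
So $s_j=V_j\hat s$ is a residual for $x_j$ given $\mathcal Y_j$.

In both models, (3) and (6) now give
$$\|s_j\|_q\le(1-ck_j)(1+c'\delta k_j)\|s_{j-1}\|_q+c'k_jb_j .$$
Since $b_j$ is nondecreasing, $\|s_j\|_q\lesssim b_j$ for small $\delta$. ∎

## 4. The ensemble neither collapses nor loses the signal

Over an infinite horizon the sample covariance will sometimes be far from its intended value. This section controls those excursions, with an ensemble size independent of $h$ and $\gamma$.

**Lemma 6.** For $N$ large the following hold.

(a) Let $a^i$ be deterministic and let $n^i$ be i.i.d. $\mathcal N(0,\Lambda)$. Put $T=\mathrm{Cov}(a)+\Lambda$ and $C^\circ=\mathrm{Cov}(a+n)$. Then
$$C^\circ=T-\Lambda/N+M,\qquad \mathbb EM=0,\qquad \|M\|_q\lesssim(|T||\Lambda|/N)^{1/2}.$$
Moreover $\|(\theta^\top C^\circ\theta)^{-1}\|_q\lesssim1$ whenever $\theta^\top T\theta=1$.

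(b) If $\zeta^i$ are independent real random variables with densities at most 1, then $\|\mathrm{Cov}(\zeta)^{-1}\|_q\lesssim1$.

(c) Let $W\ge0$ be a random matrix. If $\|W\|_{q'}+\sup_{|\theta|=1}\|(\theta^\top W\theta)^{-1}\|_{q'}\lesssim1$ for $q'=2dq$, then $\|W^{-1}\|_q\lesssim1$.

(d) For any vectors $a^i,r^i$ and $\varrho^2=\operatorname{tr}\mathrm{Cov}(r)$, we have $|\mathrm{Cov}(a+r)-\mathrm{Cov}(a)|\le2|\mathrm{Cov}(a)|^{1/2}\varrho+\varrho^2$.

*Proof.* (a) The matrix $M$ is the sum of a Gaussian cross term of size $(|T||\Lambda|/N)^{1/2}$ and a centered Wishart term of size $|\Lambda|/\sqrt N$. With $\beta=\theta^\top\Lambda\theta$, the noncentral chi-square formula and the inequality $1+x\le e^x$ give
$$\mathbb Ee^{-s\theta^\top C^\circ\theta}=\Big(1+\frac{2s\beta}N\Big)^{-\frac{N-1}2}\exp\Big(-\frac{s(1-\beta)}{1+2s\beta/N}\Big)\le\Big(1+\frac{2s}N\Big)^{-\frac{N-1}2}.$$
Integrating against $s^{q-1}ds$ bounds the negative moments by those of $\chi^2_{N-1}/N$.

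(b) Let $n=\lfloor N/2\rfloor\ge4q$ and $D_l=\zeta^{2l}-\zeta^{2l-1}$. By the AM–GM inequality,
$$\mathrm{Cov}(\zeta)\ge\frac1{2N}\sum_{l\le n}D_l^2\ge\frac16\prod_{l\le n}|D_l|^{2/n}.$$
The $D_l$ are independent, and $\mathbb E|D_l|^{-2q/n}\le(\mathbb E|D_l|^{-1/2})^{4q/n}\le5^{4q/n}$.

(c) The quantity $(\det W)^{-1/2}$ is the average of $(\theta^\top W\theta)^{-d/2}$ over the unit sphere. Also $|W^{-1}|\le|W|^{d-1}/\det W$. Apply the inequalities of Jensen and Hölder.

(d) This is the Cauchy–Schwarz inequality. ∎

**Proposition 7.** For all $j\ge1$ and $i\le N$,
$$\|C_j/\hat p_j\|_q+\|\hat p_jC_j^{-1}\|_q\lesssim1,\qquad \|\hat v_j^i-X_j\|_q\lesssim\sqrt{\hat p_j},\qquad \|v_j^i-X_j\|_q\lesssim\sqrt{p_j}.$$

*Proof.* Consider the linear model obtained by setting $F=0$ or $\phi=0$. Its coefficients $(\bar A,\bar Q)$ are $(I,h\Sigma)$ or $(A,Q)$. Let $\bar P_j$ be its deterministic forecast covariance. Section 2 applies to this model. Define
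$$\mathcal D(C,P)=\frac{\det(C+P)^2}{4^d\det C\,\det P}\ge1,\qquad t_j=\big|C_j^{-1/2}(\hat v_j^1-X_j)\big|^2,$$
$$\mathcal V_j=\mathcal D(C_j,\bar P_j)\,(\ell+t_j),$$
where $\ell\ge1$ is a large constant. The first factor of $\mathcal V_j$ is a negative power of the Gaussian Bhattacharyya coefficient. The second is the classical Lyapunov function of Kalman filtering. We show that their product has bounded moments. Almost sure invertibility of $C_j$ follows inductively from Steps 2 and 4.

Let $\mathcal F_j$ be generated by all inputs up to and including the $j$th forecast, so that it excludes $\eta_j$ and the $\eta_j^i$. **In Steps 1–3, expectations and $L^q$ norms are conditional on $\mathcal F_j$.** Write $C=C_j$, $K=K(C)$, $t=t_j$ and $\tau=\delta+1/N$. Put
$$B=\bar A(I-KH),\qquad \Lambda=\bar AK\Gamma K^\top\bar A^\top+\bar Q,\qquad T=BCB^\top+\Lambda=\bar A\mathcal A(C)\bar A^\top+\bar Q .$$

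Let $\beta=1$ in Model B, and $\beta=k_j+|\mathcal A(C)|/\gamma+h|T^{-1}|$ in Model A. In Model A we have $\mathcal A(C)\le S^{-1}\lesssim\gamma I$ and $K\Gamma K^\top=\mathcal A(C)S\mathcal A(C)$. Thus in both models
$$k_j\le\beta\lesssim1,\qquad \Lambda\lesssim\beta T,\qquad |T^{-1}|\lesssim\beta/h. \tag{15}$$
Let $\alpha_*$ be the least eigenvalue of $T^{-1/2}\Lambda T^{-1/2}$.

**Step 1: deterministic dissipation.** Put $\mathcal E=\log\mathcal D(C,\bar P_j)-\log\mathcal D(T,\bar P_{j+1})$. Call $C$ *good* if $\bar P_j/2\le C\le2\bar P_j$. We claim that $\mathcal E\ge0$ and that
$$C\text{ good}\ \Rightarrow\ \beta\lesssim k_j\lesssim\alpha_*,\qquad\qquad C\text{ not good}\ \Rightarrow\ \mathcal E\gtrsim\beta. \tag{16}$$

Let $w_i,w_i',w_i''$ be the ordered eigenvalues of the matrices $W,Y,\tilde T$ in (7), taken for the linear model. Ostrowski's theorem [15, §4.5] states that, for symmetric $E$ and square $O$, the $i$th eigenvalue of $OEO^\top$ is that of $E$ times a number between the extreme eigenvalues of $OO^\top$. Hence
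$$1/w_i'-1=(1-\alpha_i)(1/w_i-1),\qquad w_i''-1=(1-\alpha_i')(w_i'-1),$$
with $\alpha_i,\alpha_i'\in[0,1]$. Here $\alpha_i'\gtrsim h/\hat p_{j+1}$, and in Model A also $\alpha_i\gtrsim k_j$.

Let $\psi(w)=\log\frac{(1+w)^2}{4w}$. Then $\psi(1/w)=\psi(w)$ and $\psi'(w)=\frac{w-1}{w(1+w)}$. We have
$$\mathcal E=\sum_i[\psi(w_i)-\psi(w_i')]+\sum_i[\psi(w_i')-\psi(w_i'')].$$
Every term is nonnegative, since each eigenvalue moves toward 1. If $w(s)=1+(1-s)(w-1)$ with $w\notin(2/3,3/2)$, then for $\alpha\in[0,1]$,
$$\psi(w)-\psi(w(\alpha))=\int_0^\alpha\frac{(1-s)(w-1)^2}{w(s)(1+w(s))}\,ds\gtrsim\alpha\Big(1+\frac1{w(\alpha)}\Big). \tag{17}$$

In Model A,
$$\beta\lesssim k_j+k_jw'_{\max}+\frac h{\hat p_{j+1}w''_{\min}} .$$
We bound the three terms in turn.

- If $C$ is not good, then (17) applied to some $1/w_i$ gives $\mathcal E\gtrsim k_j$.
- If $w'_{\max}>2$, the same application gives $\mathcal E\gtrsim k_jw'_{\max}$. Otherwise the second term is at most $2k_j$.
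- If $w''_{\min}<1/2$, then (17) applied to $w'_{\min}$ gives $\mathcal E\gtrsim h/(\hat p_{j+1}w''_{\min})$. Otherwise the third term is at most $2k_j$.

So $\mathcal E\gtrsim\beta$ when $C$ is not good. When $C$ is good, all these eigenvalues lie in $[1/2,2]$, and so $\beta\lesssim k_j$. In that case $\mathcal A(C)\asymp p_jI$, which gives $\Lambda\gtrsim k_j\mathcal A(C)+\bar Q\ge k_jT$.

In Model B suppose $w_i\notin[1/2,2]$. Either $w_i'\in(2/3,3/2)$, in which case $\mathcal E\ge\psi(2)-\psi(3/2)$, or (17) applied to $w_i'$ gives $\mathcal E\gtrsim1$. If $C$ is good, then $T\lesssim I\lesssim\Lambda$. This proves (16).

**Step 2: the next covariance.** Regard the signal as particle 0, with $v_j^0=\hat v_j^0=X_j$ and $\eta_j^0=-\eta_j$. For $0\le i\le N$,
$$\hat v_{j+1}^i=B\hat v_j^i+\bar AKy_j+n^i+\phi^i ,$$
where the $n^i$ are i.i.d. $\mathcal N(0,\Lambda)$. The term $\phi^i$ is the integrated drift in Model A, and $a_0+\phi(v_j^i)$ in Model B. The common term $\bar AKy_j$ cancels in covariances and differences. By (1) and Lemma 6(a),
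$$\|\mathrm{Cov}(v_j)\|_q\lesssim|\mathcal A(C)|,\qquad \|v_j^1-X_j\|_q\lesssim|\mathcal A(C)|^{1/2}(1+\sqrt t). \tag{18}$$

In Model A, Gronwall's lemma gives
$$|\phi^i-\phi^l|\lesssim Lh\big(|v_j^i-v_j^l|+\sqrt h\,(\omega^{i*}+\omega^{l*})\big).$$
Also $|\mathcal A(C)|\le\gamma\beta$ and $Lh(\sqrt{\gamma\beta}+\sqrt h)\le2\delta\sqrt{h\beta}$. With $\varrho^2=\operatorname{tr}\mathrm{Cov}(\phi)$, it follows that
$$\|\varrho\|_q\lesssim\delta\sqrt{h\beta},\qquad \|\phi^1-\phi^0\|_q\lesssim\delta\sqrt{h\beta}\,(1+\sqrt t). \tag{19}$$
In Model B, (19) is immediate.

Write $C_{j+1}=T^{1/2}(I+\Delta)T^{1/2}$. Lemma 6(a,d), (15) and (19) give
$$\Delta=M+E,\qquad \mathbb EM=0,\qquad \|M\|_q^2\lesssim\beta/N,\qquad \|E\|_q\lesssim\tau\beta. \tag{20}$$

We next bound $(I+\Delta)^{-1}$. For fixed $x$ and a unit vector $\theta$, the variable $\theta\cdot\Psi(x,\omega)$ has density $\lesssim h^{-1/2}$. In Model B this is clear. In Model A, condition on the Brownian bridge and on the component of $\omega(h)$ orthogonal to $\theta$. The remaining coordinate is Gaussian with variance $\gtrsim h$, and the derivative of $\theta\cdot\Psi$ in that coordinate is $1+O(Lh)$.

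Lemma 6(b), applied given the updated ensemble, now yields $\|h|\theta|^2/\theta^\top C_{j+1}\theta\|_q\lesssim1$ for all $\theta\ne0$. Let $C^\circ=\mathrm{Cov}(B\hat v_j+n)$. The triangle inequality $\sqrt{\theta^\top C^\circ\theta}\le\sqrt{\theta^\top C_{j+1}\theta}+|\theta|\varrho$ gives
$$\frac1{\sqrt{\theta^\top C_{j+1}\theta}}\le\frac1{\sqrt{\theta^\top C^\circ\theta}}\left(1+\frac\varrho{\sqrt h}\cdot\frac{\sqrt h\,|\theta|}{\sqrt{\theta^\top C_{j+1}\theta}}\right).$$
When $\theta^\top T\theta=1$, every factor on the right has bounded moments. Lemma 6(c) gives $\|(I+\Delta)^{-1}\|_q\lesssim1$. Since $(I+\Delta)^{-1}=I-\Delta+\Delta(I+\Delta)^{-1}\Delta$,
$$(I+\Delta)^{-1}=I-M+E',\qquad \|E'\|_q\lesssim\tau\beta. \tag{21}$$

Put $O=T^{1/2}(T+\bar P_{j+1})^{-1}T^{1/2}$, so that $|O|\le1$. Then
$$\frac{\mathcal D(C_{j+1},\bar P_{j+1})}{\mathcal D(T,\bar P_{j+1})}=\det(I+O\Delta)^2\det\big((I+\Delta)^{-1}\big).$$
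Expand the right side using (20) and (21). It equals 1, plus a term linear in $M$, plus a remainder of $L^q$ norm $\lesssim\tau\beta$. By (4),
$$\|\mathcal D(C_{j+1},\bar P_{j+1})\|_q\le\mathcal D(C,\bar P_j)\exp(-\mathcal E+c'\tau\beta). \tag{22}$$

**Step 3: the next tracking error.** Put
$$u=T^{-1/2}B(\hat v_j^1-X_j),\qquad \tilde n=T^{-1/2}(n^1-n^0),\qquad \tilde\phi=T^{-1/2}(\phi^1-\phi^0).$$
Since $BCB^\top=T-\Lambda$, we have $|u|^2\le(1-\alpha_*)t$. By (15) and (19), $\|\tilde n\|_q\lesssim\sqrt\beta$ and $\|\tilde\phi\|_q\lesssim\delta\beta(1+\sqrt t)$. Using (21),
$$t_{j+1}=(u+\tilde n+\tilde\phi)^\top(I+\Delta)^{-1}(u+\tilde n+\tilde\phi)=|u|^2+\big(2u\cdot\tilde n-u^\top Mu\big)+E''.$$

The middle term is centered, and its squared $L^q$ norm is $\lesssim\beta|u|^2(1+\tau t)$. The remainder $E''$ consists of $u^\top E'u$, $2u^\top(E'-M)\tilde n$, the term quadratic in $\tilde n$, and the terms containing $\tilde\phi$. Up to constants, their norms are at most $\tau\beta t$, $\beta\sqrt{\tau t}$, $\beta$ and $\delta\beta(1+t)$ respectively. So (4) gives
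$$\|\ell+t_{j+1}\|_q\le\ell+(1-\alpha_*)t+c'\beta(1+\tau t), \tag{23}$$
with $c'$ independent of $\ell$.

**Step 4: conclusion.** Apply the conditional Hölder inequality to (22) and (23), both with exponent $2q$:
$$\mathbb E[\mathcal V_{j+1}^q\mid\mathcal F_j]^{1/q}\le\mathcal V_j\exp\Big(-\mathcal E-\frac{\alpha_*t}{\ell+t}+c'\beta(\tau+\ell^{-1})\Big).$$
Choose $\ell$ large and $\tau$ small. By (16), the exponent is at most $-ck_j$ unless $C$ is good and $t\le\ell$. In that remaining case $\mathcal V_j\lesssim1$ and the exponent is at most $c'k_j$. Hence, in unconditional norms,
$$\|\mathcal V_{j+1}\|_q\le(1-ck_j)\|\mathcal V_j\|_q+c'k_j .$$

At $j=1$, the vectors $X_1,\hat v_1^1,\dots,\hat v_1^N$ are i.i.d. with bounded centered moments. Their projections on unit vectors have densities $\lesssim1$. In Model A this follows as in Step 2, now from $P_0>0$ and $D_x\Psi=I+O(Lh)$. Lemma 6(b,c) gives $\|\mathcal V_1\|_q\lesssim1$. Therefore $\sup_j\|\mathcal V_j\|_q\lesssim1$.

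Finally, $w_i^{\pm1}\le4\mathcal V_j$, and $w_i'$ lies between $w_i$ and 1. The assertions follow from these facts, the bound $|\hat v_j^1-X_j|^2\le|C_j|t_j$, (18), and exchangeability. ∎

## 5. Proof of Theorems 1 and 2

Put $e_j=b_j+N^{-1/2}$. Normalize the ensemble by the Gaussian filter:
$$z_j^i=P_j^{-1/2}(v_j^i-m_j),\qquad \hat z_j^i=\hat P_j^{-1/2}(\hat v_j^i-\hat m_j).$$
Let $W_j,Y_j,\tilde T_j$ be the matrices in (7) for $C=C_j$. By Proposition 7, (5), (7) and (11), these vectors, these matrices and their inverses have uniformly bounded moments.

By (1), $P_j^{-1/2}K(C_j)\Gamma^{1/2}=Y_jG_j$. Hence
$$\begin{aligned}\hat z_j^i&=U_jz_{j-1}^i+R_jg_j^i+r_j^i,\\ z_j^i&=V_j\hat z_j^i+G_j\eta_j^i+(Y_j-I)G_j\big[\eta_j+\eta_j^i+\Gamma^{-1/2}H(X_j-\hat v_j^i)\big].\end{aligned} \tag{24}$$
By (9), $\|r_j^i\|_q\lesssim\min\{1,\mu_j\}$.

**The covariance error.** Condition on $\mathcal H_j=\mathcal F_j\vee\sigma(\eta_j)$. The vectors $U_{j+1}z_j^i+R_{j+1}g_{j+1}^i$ then have the form required in Lemma 6(a), with $T=\tilde T_j$ and $|\Lambda|\lesssim k_j(1+|Y_j|^2)$. Use Lemma 6(a,d) and the identity
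$$W^{-1}=T^{-1}-T^{-1}(W-T)T^{-1}+T^{-1}(W-T)W^{-1}(W-T)T^{-1}.$$
For both signs we obtain
$$W_{j+1}^{\pm1}=\tilde T_j^{\pm1}+M_{j+1}^\pm+E_{j+1}^\pm, \tag{25}$$
where
$$\mathbb E[M_{j+1}^\pm\mid\mathcal H_j]=0,\qquad \|M_{j+1}^\pm\|_q\lesssim\sqrt{k_j/N},\qquad \|E_{j+1}^\pm\|_q\lesssim k_j/N+\mu_{j+1}.$$
In the same way, $\|W_1^{\pm1}-I\|_q\lesssim N^{-1/2}+\mu_1$.

For $|O|\le1$ and $W>0$, the operator Jensen inequality for the inverse states that
$$\big(I+O(W-I)O^\top\big)^{-1}-I\le O(W^{-1}-I)O^\top .$$
Combined with (7), it gives, for both signs,
$$Y_j^{\pm1}-I\le V_j(W_j^{\pm1}-I)V_j^\top,\qquad \tilde T_j^{\pm1}-I\le U_{j+1}(Y_j^{\pm1}-I)U_{j+1}^\top .$$
By induction $Y_j^{\pm1}-I\le Z_j^\pm$, where $Z_1^\pm=V_1(W_1^{\pm1}-I)V_1^\top$ and
$$Z_{j+1}^\pm=V_{j+1}\big(U_{j+1}Z_j^\pm U_{j+1}^\top+M_{j+1}^\pm+E_{j+1}^\pm\big)V_{j+1}^\top .$$

These recursions are linear, with $\mathcal H_j$-measurable coefficients. Lemma 4 in the Frobenius norm, with (3) and (6), gives $\|Z_j^\pm\|_q\lesssim e_j$. Since
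$$-Z_j^-\le I-Y_j^{-1}\le Y_j-I\le Z_j^+,$$
we get $\|Y_j-I\|_q\lesssim e_j$. Then (25) gives $\|W_j^{\pm1}-I\|_q\lesssim e_j+\mu_j$. Finally, the identity $Y_j-I=-Y_jV_j(W_j^{-1}-I)V_j^\top$ improves the bound on $Y_j$ to
$$\|Y_j-I\|_q\lesssim\sigma_j^2(e_j+\mu_j)\lesssim\sigma_je_j. \tag{26}$$

**Coupling.** Define $\zeta_0^i=z_0^i$ and
$$\zeta_j^i=V_j(U_j\zeta_{j-1}^i+R_jg_j^i)+G_j\eta_j^i .$$
Given the data, $\zeta_j^1,\dots,\zeta_j^N$ are i.i.d. standard normal. By (24), the difference $z_j^i-\zeta_j^i$ satisfies a recursion as in Lemma 4, with $\mathcal L_j=V_jU_j$ and
$$M_j=(Y_j-I)G_j(\eta_j+\eta_j^i),\qquad E_j=V_jr_j^i+(Y_j-I)G_j\Gamma^{-1/2}H(X_j-\hat v_j^i).$$
Here $\mathbb E[M_j\mid\mathcal F_j]=0$ and $\|M_j\|_q\lesssim\sqrt{k_j}\,e_j$. By (26) and Proposition 7,
$$\|E_j\|_q\lesssim\sigma_j\mu_j+\sigma_je_j\sqrt{k_j}\sqrt{\hat p_j/\gamma}\lesssim k_je_j .$$
Therefore
$$\|z_j^i-\zeta_j^i\|_q\lesssim b_j+N^{-1/2}. \tag{27}$$

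Given the data, the points $m_j+P_j^{1/2}\zeta_j^i$ are i.i.d. with law $\nu_j$. Their Monte Carlo error on a 1-Lipschitz function is $\lesssim\sqrt{p_j/N}$ in $L^q$. With (27) and Proposition 5,
$$d_q(\hat\pi_j^N,\rho_j)\lesssim\sqrt{p_j/N}+\lambda\gamma h .$$
By (2) and our convention for Model B, this is the finite-ensemble assertion of both theorems.

**The mean-field limit.** Fix $j$ and let $N\to\infty$. Couple each particle with a mean-field particle driven by the same inputs, as in [16]. The law of large numbers, the Lipschitz continuity of $\Psi$ and the continuity of $K$ show by induction on $j$ that the following hold almost surely:

- the mean square distance between the two ensembles tends to zero;
- $C_j$ and $v_j^1$ converge to their mean-field counterparts.

By Fatou's lemma, the bounds of this section hold for the mean-field particle with $e_j=b_j$. In particular (27) gives $\|d_W(\pi_j,\nu_j)\|_q\lesssim\lambda\gamma h$. Proposition 5 completes both proofs. ∎

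## 6. Proof of Theorem 3

### (a) Sampling error

In a linear model the gains depend only on the deviations of the ensemble's Gaussian inputs from their ensemble averages. These deviations are independent of the averages.

Condition on the deviations and the data. The ensemble mean then has covariance $\Pi_j/N$, where $\Pi_j$ is the error covariance of the linear filter with those gains. Optimality of the Kalman gains gives $\Pi_j\ge P_j\gtrsim p_jI$. Testing against a coordinate function proves (a).

### (b) Long-time bias

Put $k=\sqrt h$ and $b=h^{3/4}$. Here $O$ and $o$ refer to every fixed $L^q$ norm as $h\to0$. They are uniform over indices $i$ for which $ih$ is bounded away from zero. For such indices, $k_i\asymp k$ and $b_i\asymp b$.

We use the following consequence of Lemma 4. In a recursion with contraction $1-ck$, forcing terms of size $o(kb)$ and martingale increments of size $o(\sqrt k\,b)$ contribute $o(b)$. An initial value of size $O(b)$ also contributes $o(b)$ after $\gg1/k$ steps.

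*Expansions.* The Riccati recursion reads $P_i=P_{i-1}+k^2-P_{i-1}^2+O(k^3)$, with a deterministic error bound. Thus $P_i=k+O(k^2)$. It follows that $V_iU_i=1-k+O(k^2)$ and $R_i,G_i=\sqrt k\,(1+O(k))$.

Put $\chi_i=F''(m_{i-1})$. Taylor expansion of (8), at an argument $x$ with bounded moments, gives
$$r_i=\tfrac12kb\,\chi_ix^2+o(kb),\qquad \partial r_i=kb\,\chi_ix+o(kb),\qquad \partial^2r_i=kb\,\chi_i+o(kb).$$
By (14), the residual of the true filter satisfies
$$s_i=(1-k)s_{i-1}+kb\,\chi_i\big(1-\tfrac32x_{i-1}^2\big)+o(kb). \tag{28}$$

Let $z_i$ be the normalized mean-field particle. Its conditional variance is $Y_i$, and that of its forecast is $W_i$. Section 5 gives $z_i=\zeta_i+O(b)$ and $W_i,Y_i=1+O(b)$. A standard normal variable is uncorrelated with its square, so (24) gives
$$W_i-1=U_i^2(Y_{i-1}-1)+o(kb).$$
By (7), $Y_i-1=V_i^2(W_i-1)+O(kb^2)$. Hence $Y_i-1=o(b)$. By (24), the conditional mean $\bar z_i$ of $z_i$ satisfies
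$$\bar z_i=(1-k)\bar z_{i-1}+\tfrac12kb\,\chi_i+(Y_i-1)G_i\eta_i+o(kb), \tag{29}$$
and its martingale term is $o(\sqrt k\,b)$.

Put $\Theta_j=s_j+\bar z_j$. Taking $f=1$ in the definition of a residual gives
$$\mathbb E[\Theta_j\mid\mathcal Y_j]=\bar z_j-\mathbb E[x_j\mid\mathcal Y_j].$$
This is the normalized difference between the means of $\pi_j$ and $\rho_j$.

Let $i_0=j-\lfloor h^{-3/4}\rfloor$ and $\chi=F''(m_{i_0})$. For $i_0<i\le j$ we have $\chi_i=\chi+o(1)$, because this window has duration at most $h^{1/4}$ and $m_i=X_i+o(1)$. Define
$$\tilde x_{i_0}=0,\qquad \tilde x_i=(1-k)\tilde x_{i-1}+\sqrt k\,(g_i-\eta_i).$$
The variables $g_i,\eta_i$ with $i>i_0$ are i.i.d. standard normal and independent of $\chi$. By (10), $x_i=\tilde x_i+o(1)$ on the second half of the window. Adding (28) and (29), we get
$$\Theta_j=-\tfrac32b\,\chi\sum_{i_0<i\le j}k(1-k)^{j-i}(\tilde x_{i-1}^2-1)+o(b).$$

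*A test variable.* Let $i_1=j-\lfloor1/k\rfloor$ and put
$$\mathcal I=\sqrt k\sum_{i_1<l\le j}(y_l-\hat m_l),\qquad \tilde{\mathcal I}=\sum_{i_1<l\le j}\big(k\tilde x_{l-1}+\sqrt k\,\eta_l\big).$$
Then $\mathcal I=\tilde{\mathcal I}+o(1)$. The variable $\Xi=\chi(\mathcal I^2-\mathbb E\tilde{\mathcal I}^2)$ is $\mathcal Y_j$-measurable and is $O(1)$. The Gaussian fourth-moment formula gives
$$\mathbb E[\Theta_j\Xi]=-3b\,\mathbb E[\chi^2]\sum_{i_0<i\le j}k(1-k)^{j-i}\big(\mathbb E[\tilde x_{i-1}\tilde{\mathcal I}]\big)^2+o(b).$$
For $i_1-1/k\le i\le i_1$,
$$\mathbb E[\tilde x_{i-1}\tilde{\mathcal I}]=\mathbb E[\tilde x_{i-1}^2]\sum_{i_1<l\le j}k(1-k)^{l-i}\gtrsim1 .$$
So the sum over $i$ is $\gtrsim1$.

Next, $\mathbb E\chi^2=\frac1{32}(1+\mathbb E\cos2X_{i_0})+o(1)$. Over the preceding half unit of time, the signal moves by an independent $\mathcal N(0,1/2)$ increment plus a drift of size at most $1/8$. Hence $|\mathbb E\cos2X_{i_0}|\le e^{-1}+1/4<1$. The Cauchy–Schwarz inequality now gives
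$$\|\mathbb E[\Theta_j\mid\mathcal Y_j]\|_2\gtrsim b .$$

*Bounded test functions.* Let $\varphi(x)=e^{\mathrm i\sqrt{P_j}x}-\mathrm i\sqrt{P_j}\,x$. Then $|\varphi'(x)|\le P_j|x|$, and so $|f_\varphi(x)|\le P_j(1+|x|)$. By (12) and (27), the conditional means of $\varphi(x_j)$ and $\varphi(z_j)$ differ by $O(kb)$. Thus
$$\big|\pi_j(e^{\mathrm i\,\cdot})-\rho_j(e^{\mathrm i\,\cdot})\big|=\sqrt{P_j}\,\big|\mathbb E[\Theta_j\mid\mathcal Y_j]\big|+O(kb).$$
The $L^2$ norm of the right side is $\gtrsim\sqrt k\,b=h$. One of the test functions $\frac12\cos$ and $\frac12\sin$ therefore proves (b).

### (c) Partial observation

Take a two-dimensional signal $(\xi,\zeta)$ started from $\mathcal N(0,I)$, and observe $\xi$ with $\Gamma=1$. For the diffusion example let
$$d\xi=\cos\zeta\,dt+d\omega_1,\qquad d\zeta=-\tfrac12\zeta\,dt+d\omega_2 ,$$
with independent standard Brownian motions. For Model B let
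$$\xi_j=\xi_{j-1}+\epsilon\cos\zeta_{j-1}+\omega_{j,1},\qquad \zeta_j=\tfrac12\zeta_{j-1}+\omega_{j,2},\qquad Q=\mathrm{diag}(1,3/4).$$
In both cases $\zeta$ is stationary and standard normal.

By induction, the mean-field forecast and updated laws are invariant under $\zeta\mapsto-\zeta$. The cross covariance therefore vanishes, and $\zeta$ is never updated. For $f(\xi,\zeta)=\cos\zeta$, it follows that $\pi_j(f)$ is the constant $\mathbb E\rho_j(f)$. Hence, for $j>n$,
$$\|\rho_j(f)-\pi_j(f)\|_2\ge\frac{|\operatorname{cov}(f(X_j),\,y_j-y_{j-n})|}{\operatorname{var}(y_j-y_{j-n})^{1/2}} .$$

The cosines of two jointly Gaussian standard normal variables with correlation $a$ have covariance $e^{-1}(\cosh a-1)$.

- For the diffusion take $n=\lceil1/h\rceil$. The numerator is $e^{-1}\int_0^{nh}(\cosh(e^{-s/2})-1)\,ds\gtrsim1$.
- For Model B take $n=1$. The numerator is $\epsilon e^{-1}(\cosh\frac12-1)$.

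The denominator is bounded in both cases. This proves (c). ∎
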